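\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hyp}{\mathbb{H}^{d+1}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Corr}{{\rm Corr}}
\newcommand{\const}{{\rm const}\,}
\begin{document}
\title{An elementary proof of the Euclidean AdS/CFT duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gottschalk and Thaler that the two functional integral prescriptions for the Euclidean AdS/CFT correspondence agree. The divergent terms are found by scaling and Taylor's formula, and the splitting of the propagator follows from the maximum principle. The proof needs no Bessel functions, no spectral representation and no continuation in the mass.
\end{abstract}

\section{Introduction}
This article concerns the duality theorem of Gottschalk and Thaler \cite[Theorem 1]{GT} for scalar fields on hyperbolic space. The AdS/CFT correspondence \cite{Ma,Wi} offers two ways of passing from a bulk field with interaction $V$ to a theory on the boundary. The rescaled boundary values $\partial\phi$ can be prescribed, or they can be coupled to a source. Formally,
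$$
Z(f)=\int e^{-V(\phi)}\delta(\partial\phi-f)\,d\mu_{G_-}(\phi),\qquad
\tilde Z(f)=\int e^{-V(\phi)}e^{\partial\phi(f)}\,d\mu_{G_+}(\phi),
$$
where $G_\pm$ are the two invariant Green's functions of $-\Delta+m^2$ recalled below. The theorem states that, once both expressions are properly defined,
\begin{equation}\label{dual}
Z(f)/Z(0)=\tilde Z(cf)/\tilde Z(0),\qquad c=\sqrt{d^2+4m^2}.
\end{equation}

The agreement of the two prescriptions was observed in \cite{BDHM} and established graph by graph by D\"utsch and Rehren \cite{DuRe}. A formal path integral argument is given in \cite{HaSt}, and the relation between $G_+$ and $G_-$ is worked out with Bessel functions in \cite{HaRa}. The only rigorous non-perturbative proof that we know is that of \cite{GT}, on which \cite{GT2,GT3} rely. It has two computational parts. The first is a splitting of $G_-$, derived from an identity quoted from \cite{MuVi}, Fourier transforms involving $K_\nu$ and a continuation in $\nu=c/2$. The second is the extraction of the divergent terms of $\tilde Z$. It starts from a spectral representation of $G_+$ by products $J_\nu J_\nu$, inserts Poisson's integral for $J_\nu$, expands a resolvent and evaluates the remaining integrals.

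We keep the Cameron--Martin shift of \cite{GT} and dispense with both computations. For the second, note that on the plane at height $z$ the function $G_+$ is a dilate of one fixed function, whose tail is a pure power. Its moments give the divergent terms and its tail gives the finite part, so that the function itself need not be known. For the first, $G_--G_+$ solves the homogeneous equation, and by the maximum principle it is the Poisson integral of its boundary values. All the constants come from Euler's integral for the Gamma function.

The tools are classical. The Taylor subtraction is that of Hadamard's finite part and of moment expansions \cite{GeSh,EsKa}. Writing a power as a mixture of heat kernels is standard for fractional Laplacians, see \cite{St}. The idea of recognizing propagators by their boundary values is due to \cite{Wi,DuRe}; we add the uniqueness argument, using the equation studied by Caffarelli and Silvestre \cite{CaSi}.

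Section 2 deals with the propagators. In section 3 we define the two functionals and prove (\ref{dual}). The rest is not needed for (\ref{dual}): section 4 recovers reflection positivity and conformal invariance, and the appendix compares our correction term with that of \cite{GT}.

\section{Propagators and their splitting}
Let $\hyp=\{\ul x=(z,x):z>0,\ x\in\Rd\}$, $d\geq1$, carry the metric $z^{-2}(dz^2+dx^2)$, and let
$$
L=-\Delta+m^2=-z^2(\partial_z^2+\Delta_x)+(d-1)z\partial_z+m^2,\qquad m^2=\nu^2-\tfrac{d^2}{4},\quad \nu>0.
$$
We put
$$
\Delta_\pm=\tfrac d2\pm\nu,\qquad c=2\nu,\qquad N=\lfloor\nu\rfloor,\qquad
\gamma_\pm=\frac{\Gamma(\Delta_\pm)}{2\pi^{d/2}\Gamma(1\pm\nu)}.
$$
Objects with the index $-$ are considered for $\nu<\frac d2$ only. As in \cite{GT}, integer $\nu$ is excluded throughout. (There $\gamma_-=0$, and $Z$ is undefined.)

With $2u=((z-z')^2+|x-x'|^2)/zz'$, the Green's functions are
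\begin{equation}\label{green}
G_\pm(\ul x,\ul x')=\gamma_\pm(2u)^{-\Delta_\pm}\,{}_2F_1(\Delta_\pm,\tfrac12\pm\nu;1\pm2\nu;-2/u),
\end{equation}
see \cite{DuRe}; at half-integer $\nu$ the singularity in the parameters is removable. We use only their defining properties. They are fundamental solutions of $L$ depending on $u$ alone, and $G_+$ is the kernel of $L^{-1}$ on $L^2(\hyp)$. Being fundamental solutions, they are smooth off the diagonal and of order $u^{(1-d)/2}$ near it ($|\ln u|$ if $d=1$). Finally,
\begin{equation}\label{tail}
G_\pm=\gamma_\pm(2u)^{-\Delta_\pm}(1+o(1))\qquad(u\to\infty).
\end{equation}
The bulk-to-boundary and boundary propagators are
$$
H_\pm(z,x;y)=\gamma_\pm\Big(\frac{z}{z^2+|x-y|^2}\Big)^{\Delta_\pm},\qquad
\alpha_\pm(x,y)=\gamma_\pm|x-y|^{-2\Delta_\pm}.
$$
We have $LH_\pm(\,\cdot\,;y)=0$, since $H_\pm(\,\cdot\,;y)$ is the solution $\gamma_\pm z^{\Delta_\pm}$ composed with an isometry, the inversion about $(0,y)$.

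\medskip\noindent
{\it Notation.} A kernel and its integral operator share one symbol. The letter $f$ denotes a real function in ${\cal S}(\Rd)$, and $\hat f$ its unitary Fourier transform, so that
\begin{equation}\label{auto}
\int f(x+y)f(y)\,dy=\int\cos(kx)\,|\hat f(k)|^2dk.
\end{equation}
Bounded subsets of $\hyp$ are meant in the hyperbolic metric.

\medskip
The kernel $\alpha_+$ is not locally integrable. It is regularized by subtracting from (\ref{auto}) its Taylor polynomial, which is the same as the analytic continuation used in \cite{GT}, see \cite{GeSh}. So let
$$
r(s)=\cos s-\sum_{j=0}^N\frac{(-1)^js^{2j}}{(2j)!}.
$$
Since $|r(s)|\leq\const\min(s^{2N},s^{2N+2})$ and $N<\nu<N+1$,
\begin{equation}\label{dom}
\int|x|^{-2\Delta_+}|r(kx)|\,dx\leq\const|k|^{2\nu},
\end{equation}
and we may define
\begin{equation}\label{alphaplus}
(f,\alpha_+f)=\gamma_+\iint|x|^{-2\Delta_+}r(kx)\,|\hat f(k)|^2\,dx\,dk.
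\end{equation}

\begin{lemma}\label{mult}
The forms $\alpha_\pm$ are given by the Fourier multipliers
$$
\sigma_\pm(k)=\frac{\Gamma(\mp\nu)}{2\Gamma(1\pm\nu)}\Big(\frac{|k|}{2}\Big)^{\pm2\nu}.
$$
In particular $\alpha_-^{-1}=-c^2\alpha_+$.
\end{lemma}
{\it Proof.} Let $q_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $\kappa_\pm=4^{\mp\nu}/(2\Gamma(1\pm\nu))$. Euler's integral for $\Gamma(\Delta_\pm)$ reads
\begin{equation}\label{heat}
\gamma_\pm(z^2+|x|^2)^{-\Delta_\pm}=\kappa_\pm\int_0^\infty e^{-z^2/4t}q_t(x)\,t^{\mp\nu-1}dt.
\end{equation}
We take $z=0$ and use $\int q_t(x)\cos(kx)dx=e^{-t|k|^2}$, together with the Taylor coefficients of this identity in $k$. Fubini's theorem applies, for $\alpha_-$ because $0<2\Delta_-<d$ and for $\alpha_+$ by (\ref{dom}). It gives
\begin{align*}
\sigma_-(k)&=\kappa_-\int_0^\infty e^{-t|k|^2}t^{\nu-1}dt=\kappa_-\Gamma(\nu)|k|^{-2\nu},\\
\sigma_+(k)&=\kappa_+\int_0^\infty\Big(e^{-t|k|^2}-\sum_{j=0}^N\frac{(-t|k|^2)^j}{j!}\Big)t^{-\nu-1}dt=\kappa_+\Gamma(-\nu)|k|^{2\nu},
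\end{align*}
the last step by $N+1$ integrations by parts. As $\Gamma(1\pm\nu)=\pm\nu\Gamma(\pm\nu)$, the product is $-1/(4\nu^2)$. $\qquad\Box$

\medskip
The next lemma explains how the functional $Z$ arises from $G_-$.

\begin{lemma}\label{split}
For $\nu<\frac d2$,
$$
G_-(\ul x,\ul x')=G_+(\ul x,\ul x')+c^2\iint H_+(\ul x;y)\,\alpha_-(y,y')\,H_+(\ul x';y')\,dy\,dy'.
$$
\end{lemma}
{\it Proof.} Call a solution of $Lw=0$ admissible if $v=z^{-\Delta_-}w$ extends continuously to $z\geq0$ and tends to $0$ as $z+|x|\to\infty$. Put $\partial w=v(0,\cdot)$. The equation for $v$,
$$
\partial_z^2v+\Delta_xv+\frac{1-2\nu}{z}\,\partial_zv=0,
$$
has no term of order zero. Hence on each cylinder $\{\varepsilon\leq z\leq1/\varepsilon,\ |x|\leq1/\varepsilon\}$ the maximum of $|v|$ is attained on the boundary \cite[Theorem 3.1]{GiTr}. Letting $\varepsilon\to0$, we see that an admissible $w$ is determined by $\partial w$.

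If $\psi$ is continuous on $\Rd$ and vanishes at infinity, then
$$
z^{-\Delta_-}cH_+\psi(z,x)=\int c\gamma_+(1+|y|^2)^{-\Delta_+}\psi(x+zy)\,dy.
$$
By (\ref{heat}) the positive weight in this integral has total mass $c\kappa_+4^\nu\Gamma(\nu)=1$. So the integral is continuous for $z\geq0$ and equals $\psi(x)$ at $z=0$. It vanishes at infinity: it is $O((z+|x|)^{-d})$ if $\psi$ has compact support, and the general case follows by uniform approximation. Thus $cH_+\psi$ is admissible with boundary value $\psi$, and
\begin{equation}\label{poisson}
w=cH_+\partial w\qquad\mbox{for every admissible }w.
\end{equation}

We apply this twice. For continuous $\psi$ of compact support, $H_-\psi$ is admissible with boundary value $\alpha_-\psi$, by dominated convergence and $0<2\Delta_-<d$. Therefore $H_-=cH_+\alpha_-$. Next, $w=(G_--G_+)(\,\cdot\,,\ul x')$ solves $Lw=0$ as a distribution, and so it is smooth. By (\ref{tail}),
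$$
z^{-\Delta_-}w(\ul x)=\gamma_-\Big(\frac{z'}{(z-z')^2+|x-x'|^2}\Big)^{\Delta_-}(1+o(1))
$$
as $\ul x$ leaves every compact subset of $\hyp$. So $w$ is admissible with $\partial w=H_-(\ul x';\,\cdot\,)$. Insert this into (\ref{poisson}) and use $H_-=cH_+\alpha_-$. $\qquad\Box$

\section{The two functional integrals}
Let $\mu=\mu_{G_+}$ be the centered Gaussian measure on ${\cal D}(\hyp)'$ with covariance $G_+$. Let $F=e^{-V}$ be measurable with $0<\int Fd\mu<\infty$. For a function $h$ on $\hyp$ we write
$$
W(h)=\int F(\phi+h)\,d\mu(\phi)\Big/\int F\,d\mu.
$$
As in \cite{GT}, the shifts of $F$ that occur are supposed to be integrable.

We begin with prescribed boundary values. When $\alpha_-$ is positive, Lemma \ref{split} says that the field with covariance $G_-$ is $\phi+cH_+\phi_\alpha$, where $\phi$ has law $\mu$ and $\phi_\alpha$ is an independent boundary field with covariance $\alpha_-$. In \cite{GT} the condition $\phi_\alpha=f$ is imposed after two cut-offs. First $\alpha_-$ is replaced by $\alpha_-^n$, whose multiplier is $\sigma_-$ with $|k|$ moved to the nearest point of $[1/n,n]$. Then $\phi_\alpha$ is replaced by $p_l\phi_\alpha$, where $p_l$ projects on the first $l$ vectors of an orthonormal basis of $L^2(\Rd)$ made of Schwartz functions. The delta function now evaluates a finite dimensional Gaussian density at $p_lf$, which yields
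\begin{equation}\label{Zln}
Z_{l,n}(f)/Z_{l,n}(0)=e^{-\frac12(p_lf,(p_l\alpha_-^np_l)^{-1}p_lf)}\,W(cH_+p_lf).
\end{equation}
The first functional is defined in \cite{GT} by
\begin{equation}\label{Z}
Z(f)/Z(0):=e^{-\frac12(f,\alpha_-^{-1}f)}\,W(cH_+f).
\end{equation}
The first hypothesis of \cite{GT} serves to make (\ref{Z}) the limit of (\ref{Zln}). It asks that for each $f$ and some bounded $\Lambda$
\begin{equation}\label{A1}
\|F(\,\cdot+cH_+p_lf)-F(\,\cdot+cH_+p_{l'}f)\|_{L^1(\mu)}\leq\const\|H_+(p_lf-p_{l'}f)\|_{L^2(\Lambda)},
\end{equation}
where we admit $p_\infty=1$, as is implicit in \cite{GT} when the limit is identified.

Let us verify this limit. The norm $\|H_+(\ul x;\,\cdot\,)\|_2=\const z^{-\nu}$ is bounded on $\Lambda$, so the Cauchy--Schwarz inequality and (\ref{A1}) give $W(cH_+p_lf)\to W(cH_+f)$. The operator $A=(-1)^N\alpha_-^n$ is positive and bounded with a bounded inverse. Hence, as $l\to\infty$,
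$$
(p_lf,(p_lAp_l)^{-1}p_lf)=\max_{v\in{\rm ran}\,p_l}\,[2(f,v)-(v,Av)]\ \longrightarrow\ (f,A^{-1}f).
$$
Finally $(f,(\alpha_-^n)^{-1}f)\to(f,\alpha_-^{-1}f)$ as $n\to\infty$, because the inverse multipliers are dominated by $\const(1+|k|^{2\nu})$.

\medskip\noindent
{\it Remark 1.} By Lemma \ref{mult} the sign of $\alpha_-$ is $(-1)^N$. It is thus a covariance for even $N$ only, and not for all $\nu<\frac d2$ as stated in \cite{GT}. Formulas (\ref{Zln}) and (\ref{Z}) make sense for either sign, and our arguments cover both.

\medskip
We turn to the second prescription, with the source $f_z=z^{-\Delta_+}\delta_z\otimes f$. Since $L\geq\nu^2$, the form of $L$ defines the Sobolev space $H^1$. The trace inequality on the slab between the heights $z$ and $2z$ shows that $f_z\in H^{-1}$. By Fubini's theorem, $G_+f_z\in H^1$ is the function
\begin{equation}\label{layer}
G_+f_z(\ul x')=z^{-\Delta_+}\int G_+(\ul x';z,y)f(y)\,dy.
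\end{equation}
It is continuous, because the singularity of $G_+$ is integrable over $\Rd$. So $(f_z,G_+f_z)$ is obtained by restricting (\ref{layer}) to the height $z$ and integrating against $z^{-\Delta_+}f$.

The Cameron--Martin theorem \cite[Section 2.4]{Bo} states that for $\xi\in H^{-1}$ the law of $\phi+G_+\xi$ has the density $e^{\phi(\xi)-\frac12(\xi,G_+\xi)}$ with respect to $\mu$. Thus
\begin{equation}\label{CM}
Y_z(f):=\int e^{\phi(f_z)}F\,d\mu\Big/\int F\,d\mu=e^{\frac12(f_z,G_+f_z)}\,W(G_+f_z).
\end{equation}
The exponent diverges as $z\to0$. To describe how, put $g(x)=G_+(1,x;1,0)$. This function is radial and locally integrable, and by (\ref{tail}) and the order of its singularity,
\begin{equation}\label{g}
|x|^{2\Delta_+}g(x)\ \mbox{ is bounded and tends to }\gamma_+\mbox{ as }|x|\to\infty.
\end{equation}
In particular the moments $b_j=\frac1{(2j)!}\int g(x)x_1^{2j}dx$ exist for $j\leq N$. We set
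\begin{equation}\label{corr}
\Corr(z)=\sum_{j=0}^N b_j\,z^{2j-2\nu}\,\Delta_x^j.
\end{equation}

\begin{lemma}\label{div}
As $z\to0$, $\ (f_z,G_+f_z)-(f,\Corr(z)f)\to(f,\alpha_+f)$.
\end{lemma}
{\it Proof.} Let $g_z(x)=z^{-2\Delta_+}g(x/z)$. Since $G_+(z,x;z,y)=g((x-y)/z)$, formula (\ref{auto}) gives
$$
(f_z,G_+f_z)=\iint g_z(x)\cos(kx)\,|\hat f(k)|^2\,dx\,dk.
$$
By scaling, $\frac{1}{(2j)!}\int g_z(x)(kx)^{2j}dx=b_jz^{2j-2\nu}|k|^{2j}$. The Taylor polynomial of the cosine therefore contributes exactly $(f,\Corr(z)f)$, and what remains is
$$
\iint g_z(x)\,r(kx)\,|\hat f(k)|^2\,dx\,dk.
$$
By (\ref{g}), $|g_z(x)|\leq\const|x|^{-2\Delta_+}$ for all $z$, and $g_z(x)\to\gamma_+|x|^{-2\Delta_+}$. In view of (\ref{dom}), the remainder tends to (\ref{alphaplus}) by dominated convergence. $\qquad\Box$

\medskip
The second functional is
\begin{equation}\label{Ztilde}
\tilde Z(f)/\tilde Z(0):=\lim_{z\to0}e^{-\frac12(f,\Corr(z)f)}\,Y_z(f).
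\end{equation}
The second hypothesis of \cite{GT} asks that for each $f$, some bounded $\Lambda$, some $p$ and small $z$,
\begin{equation}\label{A2}
\|F(\,\cdot+G_+f_z)-F(\,\cdot+H_+f)\|_{L^1(\mu)}\leq\const\|G_+f_z-H_+f\|_{L^p(\Lambda)}.
\end{equation}

\noindent
{\it Remark 2.} There is no freedom in (\ref{corr}). A linear combination of negative powers of $z$ has a finite limit only if it vanishes, so no other such combination removes the divergence. The appendix matches the $b_j$ with the coefficients of \cite{GT}. The factor $\frac12$ in (\ref{Ztilde}) is missing in \cite{GT} and restored in \cite{GT2}.

\medskip
We can now prove the duality.

\begin{theorem}\label{main}
Let $\nu>0$ be non-integer and let $F=e^{-V}$ satisfy (\ref{A2}). Then the limit (\ref{Ztilde}) exists for every $f\in{\cal S}(\Rd)$, and
\begin{equation}\label{closed}
\tilde Z(f)/\tilde Z(0)=e^{\frac12(f,\alpha_+f)}\,W(H_+f).
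\end{equation}
For $\nu<\frac d2$ we have
$$
Z(f)/Z(0)=\tilde Z(cf)/\tilde Z(0).
$$
If (\ref{A1}) holds as well, both sides equal $\lim_{n}\lim_{l}Z_{l,n}(f)/Z_{l,n}(0)$.
\end{theorem}
{\it Proof.} By (\ref{tail}), the quotient $z^{-\Delta_+}G_+(\ul x';z,y)/H_+(\ul x';y)$ tends to $1$ as $z\to0$, uniformly in $\ul x'\in\Lambda$ and $y\in\Rd$. As $H_+|f|$ is bounded on $\Lambda$, (\ref{layer}) shows that $G_+f_z\to H_+f$ uniformly there. By (\ref{A2}), $W(G_+f_z)\to W(H_+f)$. Together with (\ref{CM}) and Lemma \ref{div}, this proves (\ref{closed}). Now replace $f$ by $cf$. Since $c^2\alpha_+=-\alpha_-^{-1}$ by Lemma \ref{mult}, the right-hand side of (\ref{closed}) becomes (\ref{Z}). The last assertion was verified after (\ref{A1}). $\qquad\Box$

\section{Reflection positivity and conformal invariance}
For completeness we deduce \cite[Theorem 2]{GT} from the formulas above. The arguments are standard, and the treatment of the correction term is that of \cite{GT2}.

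Let $\nu>0$ be non-integer. Let $\theta$ be the reflection in a hyperplane of $\Rd$ through $0$, extended to $\hyp$, and call one of the two half-spaces positive. An isometry $\tau$ of $\hyp$ is a M\"obius map. We denote its conformal factor by $|\tau'|$; on $\Rd$ it equals $|\det(\partial\tau/\partial x)|^{1/d}$. We write $\tau_*f$ for the density of the image of $f\,dx$ under $\tau$.

Suppose that for bounded $\Lambda$ we are given $F_\Lambda$ satisfying (\ref{A2}), and that the interaction is covariant and local. That is, $F_{\tau\Lambda}(\phi)=F_\Lambda(\phi\circ\tau)$, and for $\theta\Lambda=\Lambda$ we have $F_\Lambda(\phi)=F^+(\phi)F^+(\phi\circ\theta)$, where $F^+\geq0$ depends only on the field in the positive half-space. Let ${\cal Z}_\Lambda$ be the functional (\ref{Ztilde}) for $F_\Lambda$.

\begin{theorem}
If ${\cal Z}=\lim_{\Lambda\nearrow\hyp}{\cal Z}_\Lambda$ exists along a sequence of $\theta$-invariant sets, then the matrix ${\cal Z}(f_i+f_j\circ\theta)$ is positive semidefinite for any finitely many $f_i\in{\cal S}(\Rd)$ supported in the positive half-space. If the limit exists and does not depend on the exhaustion, then
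$$
{\cal Z}(\tau_*f)={\cal Z}(|\tau'|^{-\Delta_+}f)
$$
for all isometries $\tau$ and all $f\in C_0^\infty(\Rd)$ whose support avoids $\tau^{-1}(\infty)$.
\end{theorem}
{\it Proof.} Let $Q$ be the form of $L$, let $h\in{\cal D}(\hyp)$ be supported in the positive half-space, and put $v=G_+h$. Let $w\in H^1$ be the $\theta$-even function that equals $v$ on the negative half-space. Then $w-v\circ\theta$ vanishes on the positive half-space. So it is $Q$-orthogonal to $v$ and to $w-v$, hence to $w$, and
$$
(h\circ\theta,G_+h)=(h\circ\theta,w)=Q(v\circ\theta,w)=Q(w,w)\geq0.
$$
A Gaussian measure with a reflection positive covariance is reflection positive \cite[Theorem 6.2.2]{GlJa}. We apply this to the truncations of $e^{\phi((f_i)_z)}F^+$. By monotone convergence, the matrix $Y_z(f_i+f_j\circ\theta)$ is positive semidefinite. Since $\Corr(z)$ is a $\theta$-invariant differential operator, the correcting factor multiplies its entries by $\lambda_i\lambda_j$ with $\lambda_i=e^{-\frac12(f_i,\Corr(z)f_i)}$. This preserves positivity, and so do the two limits.

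For the second assertion, recall that $|\tau a-\tau b|^2=|\tau'(a)||\tau'(b)||a-b|^2$ and that $\tau\ul x$ has height $|\tau'(\ul x)|z$. Put $f^s=|\tau'|^{-d/2-s}f$. These identities give $(H_+\tau_*f)\circ\tau=H_+f^\nu$. For $-\frac12<s<0$ they also show that the quadratic form with kernel $|x-y|^{-d-2s}$ takes the same value on $\tau_*f$ and on $f^s$. By Lemma \ref{mult}, applied with $-s$ for $\nu$, this means
$$
\int|k|^{2s}|\widehat{\tau_*f}(k)|^2dk=\int|k|^{2s}\widehat{f^s}(k)\widehat{f^s}(-k)\,dk.
$$
Both sides are holomorphic for ${\rm Re}\,s>-\frac12$, so they agree at $s=\nu$. By (\ref{closed}) and the invariance of $\mu$ we obtain ${\cal Z}_{\tau\Lambda}(\tau_*f)={\cal Z}_\Lambda(f^\nu)$. Now let $\Lambda\nearrow\hyp$. $\qquad\Box$

\begin{appendix}
\section{The coefficients of the correction term}
The values of the $b_j$ were not used above. We compute them only for comparison with \cite{GT}. Euler's integral for the hypergeometric function turns (\ref{green}) into
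$$
g(x)=\gamma_+\int_0^1(4s+|x|^2)^{-\Delta_+}d\beta(s),
$$
where $\beta$ is the probability measure proportional to $(s(1-s))^{\nu-\frac12}ds$. By (\ref{heat}) with $z^2=4s$ and the duplication formula,
$$
b_j=\frac{\kappa_+\Gamma(\nu-j)}{j!}\int_0^1s^{j-\nu}d\beta(s)=\binom{2j}{j}\frac{\Gamma(\nu-j)}{2^{2j+1}\Gamma(\nu+j+1)}.
$$
This is the value of the Weber--Schafheitlin integral $\int_0^\infty J_\nu(\omega)^2\omega^{-2j-1}d\omega$, see \cite[\S13.41]{Wa}. In the notation of \cite[Appendix A]{GT} that integral is
$$
\Big(\frac{2^{1-\nu}}{\sqrt\pi\,\Gamma(\nu+\frac12)}\Big)^2a_j.
$$
So (\ref{corr}) is the correction term of \cite{GT}, apart from an overall factor $(2\pi)^{-d/2}$ printed there. By Remark 2, that factor has to be dropped when the Fourier transform is unitary. For example, $\Corr(z)=z^{-2\nu}/(2\nu)$ if $\nu<1$.
\end{appendix}

\end{document}
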